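\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\overline\partial}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\var}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title[Analytic discs and estimates for $\overline\partial$]{Sobolev and H\"older estimates for $\overline\partial$ on finite type domains in $\mathbb C^2$ via analytic discs}
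\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of a $\db$ homotopy formula that gains $1/m$ derivatives in Sobolev and H\"older--Zygmund spaces on a pseudoconvex domain of finite type $m$ in $\C^2$. This contains a theorem of Shi (2024), in which the gain is $1/m-\eta$. In place of holomorphic support functions we use the Cauchy--Pompeiu formula on small analytic discs lying outside the domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives an elementary proof of the following result.

\begin{thm}\label{Thm::main}
Let $D\subset\C^2$ be a bounded pseudoconvex domain with $C^\infty$ boundary, of finite type $m$, and let $N\ge1$. There are linear operators $\Hc_1,\Hc_2$, depending only on $D$ and $N$, with the following properties for all $s>-N$ and $1<p<\infty$.
\begin{enumerate}[(i)]
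\item $\Hc_1:H^{s,p}_{(0,1)}(D)\to H^{s+\frac1m,p}(D)$ and $\Hc_2:H^{s,p}_{(0,2)}(D)\to H^{s+1,p}_{(0,1)}(D)$ are bounded.
\item $\Hc_1:\La^{s}_{(0,1)}(D)\to \La^{s+\frac1m}(D)$ and $\Hc_2:\La^{s}_{(0,2)}(D)\to \La^{s+1}_{(0,1)}(D)$ are bounded.
\item Every $\var$ in $H^{s,p}_{(0,1)}(D)$ or $\La^s_{(0,1)}(D)$ satisfies
\[
\var=\db\Hc_1\var+\Hc_2\db\var
\]
as distributions on $D$. In particular $\db\Hc_1\var=\var$ when $\db\var=0$.
\end{enumerate}
\end{thm}

The spaces are recalled in Section~\ref{Sec::spaces}; a subscript gives the bidegree of the forms. The main theorem of Shi \cite[Theorem 1.1]{Shi24} provides, for each $\eta>0$, operators $\Hc_i^\eta$ that gain $\frac1m-\eta$ derivatives on $H^{s,p}$ for $s>\frac1p$ and on $\La^s$ for $s>0$, and that satisfy (iii) when $\var$ and $\db\var$ both lie in such a space. It follows from Theorem~\ref{Thm::main} by taking $N=1$ and $\Hc_i^\eta=\Hc_i$ for every $\eta$. Shi also asks whether an integral operator can gain exactly $\frac1m$ \cite[Question 1.2]{Shi24}. Our $\Hc_1$ has this gain, and up to a smoothing operator it is a convergent series of explicit integrals.

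Domains of finite type in $\C^2$ go back to Kohn \cite{Koh72}, and estimates outside the $L^2$ scale have been obtained on them in two ways. The first is through the $\db$-Neumann problem. Fefferman--Kohn \cite{FK88} and Chang--Nagel--Stein \cite{CNS92} proved in this way that the canonical solution gains $\frac1m$ derivatives in H\"older spaces, so the exponent in (ii) is not new. Their proofs rest on microlocal analysis and on the theory of singular integrals on the boundary. The restriction to $\C^2$ matters: Du \cite{Du26} has shown that sup-norm estimates can fail on finite type domains in higher dimensions.

The second way is through integral formulas, where the obstacle is that a holomorphic support function need not exist \cite{KN73}. After work of Forn\ae ss \cite{For86}, Range \cite{Ran90} built Leray maps by applying Skoda's division theorem \cite{Sko72} on Catlin's bumped domains \cite{Cat89}, and obtained a solution operator from $L^\infty$ to $\La^{\frac1m-\eta}$. (Since $L^\infty\subset\La^0$, Theorem~\ref{Thm::main} includes this with $\eta=0$.) Shi's paper, which is the closest to ours, extends the Leray maps to poles outside the domain, regularizes them in the pole, estimates the resulting kernels on an exhaustion of $D$, and passes to a limit. In both papers the loss of $\eta$ comes from Skoda's theorem.

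Our proof needs no bumping, division theorem, Leray map or exhaustion. Let $\Ec$ be an extension operator. The failure of $\Ec$ to commute with $\db$ is measured by $\db\Ec\var-\Ec\db\var$, a form of \emph{top degree} supported outside $D$. Such a form can be treated as a mass distribution and moved. Through a point at distance $\delta$ outside $D$ we pass an analytic disc of size $O(\delta^{1/m})$ which avoids $\ov D$ and whose boundary lies at distance at least $\kappa\delta$ from $D$, with $\kappa>1$ fixed. By the Cauchy--Pompeiu formula, a point mass at the center differs from its spread over the boundary circle by $\db$ of a current carried by the disc. Iterating, we push all the mass a fixed distance away from $D$, where it contributes only a smooth error. The gain $\frac1m$ is the size of the discs. The one existence theorem from several complex variables that we use is H\"ormander's $L^2$ theorem on $D$, which removes the smooth error.

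Several ingredients are borrowed. The use of extensions and of the commutator $[\db,\Ec]$ is due to Lieb--Range \cite{LR80}, Peters \cite{Pet91} and Gong \cite{Gon19}. Writing the commutator as a sum of derivatives of smoother functions vanishing on $D$ is an idea of Shi--Yao \cite{SY21}. The normal form and the radius $\tau$ in Section~\ref{Sec::discs}, and the fact that $\tau$ varies slowly, come from Catlin \cite[Section 1]{Cat89}. We prove what we need of all these. Analytic discs are a classical tool for holomorphic extension; see \cite{BF78} for weakly pseudoconvex boundaries. The step that I have not found in the literature is the iteration over exterior discs, Propositions~\ref{Prop::discs} and~\ref{Prop::push}.

Throughout, $r$ is the signed distance to $bD$, negative in $D$, and $\epsilon_1\in(0,1)$ is so small that $\{|r|\le2\epsilon_1\}$ is a tubular neighborhood of $bD$ on which $r$ is smooth. Finite type $m$ is used in this form: if $\gamma$ is a germ of holomorphic curve with $\gamma(0)\in bD$ and $\gamma'(0)\ne0$, then $r\circ\gamma$ vanishes to order at most $m$ at $0$. The symbols $\lesssim$ and $\approx$ denote one-sided and two-sided bounds up to constants. Lebesgue measure is $dV$ on $\C^2=\R^4$ and $dA$ on $\C$, and $\pa^\alpha$ is a derivative in the real coordinates.

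\section{Function spaces}\label{Sec::spaces}

We treat the two scales together. For $s\in\R$ and $1<p<\infty$, let $X^s=H^{s,p}=(I-\Delta)^{-s/2}L^p(\R^4)$. For $p=\infty$, let $X^s=\La^s$ be the Besov space $B^s_{\infty,\infty}(\R^4)$, which is the H\"older--Zygmund space when $s>0$. The space $X^s(D)$ consists of the restrictions to $D$, with the quotient norm. Derivatives map $X^s$ to $X^{s-1}$, and smooth functions with bounded derivatives of all orders are multipliers of $X^s$.

Put $\Om=\{0<r<3\}$. For $a\ge0$ and $1\le p\le\infty$, let $L^p_a$ be the space of functions on $\Om$ with
\[
\|f\|_{L^p_a}:=\|r^{-a}f\|_{L^p(\Om)}<\infty .
\]
Such functions are extended by zero to $\C^2$. We quote four standard facts.

\begin{enumerate}[(F1)]
\item \emph{Extension} \cite[Theorem 4.1]{Ryc99}. There is a single linear operator $\Ec$ with $(\Ec f)|_D=f$ that is bounded from $X^s(D)$ to $X^s$ for all $s$ and $p$. Using a cutoff we arrange that $\supp\Ec f\subset\{r\le1\}$. On forms, $\Ec$ acts on each coefficient.

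\item \emph{Convolution} \cite[2.3.7, 2.3.8]{Tri83}. Let $b$ be smooth and homogeneous of degree $-3$ on $\R^4\setminus\{0\}$, and let $\psi\in C_c^\infty(\R^4)$ be constant near $0$. The Fourier transform of $\psi b$ is a symbol of order $-1$, so convolution with $\psi b$ is bounded from $X^s$ to $X^{s+1}$.

\item \emph{Differences} \cite[2.5.10, 2.5.12]{Tri83}. Let $\Delta_h^Mf(x)=\sum_{j=0}^M(-1)^{M-j}\binom Mj f(x+jh)$. If $4<s<M$, every $f\in X^s$ is continuous and
\[
\|f\|_{L^p}+\Bigl\|\sup_{h\ne0}|h|^{-s}|\Delta_h^Mf|\Bigr\|_{L^p}\lesssim\|f\|_{X^s}.
\]
For $p=\infty$ and $0<s<M$, the left side is an equivalent norm on $\La^s$.

\item \emph{Interpolation} \cite[Theorems 5.5.3 and 6.4.5]{BL76}. Let $1<p<\infty$. A linear operator that is bounded from $L^p_l$ to $W^{l,p}(\R^4)$ for every integer $l\ge0$ is bounded from $L^p_a$ to $H^{a,p}$ for every real $a\ge0$.
\end{enumerate}

The next two lemmas turn a distribution vanishing on $D$ into functions that decay to high order at $bD$. The first is a version of the anti-derivative operators of \cite{SY21}. We prove it with the kernel of Sobolev's classical integral representation on a cone.

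\begin{lemma}\label{Lem::anti}
For each integer $k\ge1$ there are linear operators $A_\alpha$, $|\alpha|\le k$, bounded from $X^s$ to $X^{s+k}$ for all $s$ and $p$, such that $f=\sum_{|\alpha|\le k}\pa^\alpha A_\alpha f$. The support of $A_\alpha f$ lies within distance $1$ of that of $f$, and $A_\alpha f=0$ on $D$ whenever $f=0$ on $D$.
\end{lemma}

\begin{proof}
Choose a finite smooth partition of unity $\{\chi_\nu\}$ on $\C^2$, each $\chi_\nu$ constant outside a compact set, and closed truncated cones $\Gamma_\nu$ with vertex $0$ and radius at most $1/k$, such that
\begin{equation}\label{cone}
(\supp\chi_\nu\setminus D)+\Gamma_\nu\subset\C^2\setminus D .
\end{equation}
Near a boundary point a thin short cone about the outer normal will do, and away from $bD$ any short cone will do.

Let $\lambda_\nu\in C^\infty(S^3)$ have integral $1$ and be supported in the directions of $\Gamma_\nu$. In polar coordinates one sees that the vector field $\lambda_\nu(x/|x|)\,x/|x|^4$ has divergence equal to the Dirac mass $\delta_0$. Multiplying it by a cutoff equal to $1$ near $0$, we get
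\[
\delta_0=K_0^\nu+\sum_{j=1}^4\pa_jK_j^\nu ,
\]
where all five kernels are supported in $\Gamma_\nu$ and are of the form in (F2). Set $A_jf=\sum_\nu K_j^\nu*(\chi_\nu f)$ for $0\le j\le4$. Then $f=A_0f+\sum_{j\ge1}\pa_jA_jf$. Each $A_j$ gains one derivative, enlarges supports by at most $1/k$, and preserves vanishing on $D$ by \eqref{cone}. Apply this identity $k$ times.
\end{proof}

\begin{lemma}[Hardy's inequality]\label{Lem::Hardy}
Let $a>4$. If $f\in X^a$ vanishes on $D$, then $\|f\|_{L^p_a}\lesssim\|f\|_{X^a}$.
\end{lemma}

\begin{proof}
Fix an integer $M>a$. If $0<r(x)<\epsilon_1/M$ and $h=-2r(x)\nabla r(x)$, then $x+jh\in D$ for $1\le j\le M$. Hence $r(x)^{-a}|f(x)|=2^a|h|^{-a}|\Delta_h^Mf(x)|$. On the rest of $\Om$ the weight $r^{-a}$ is bounded. Now use (F3).
\end{proof}

\section{Construction of the analytic discs}\label{Sec::discs}

All the geometry that we need is in the following statement.

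\begin{prop}\label{Prop::discs}
There are constants $\epsilon_0\in(0,1)$, $\kappa>1$, $C_0\ge1$ and holomorphic polynomial maps $\gamma_\zeta:\C\to\C^2$ with $\gamma_\zeta(0)=\zeta$, depending Borel measurably on $\zeta\in U:=\{0<r<\epsilon_0\}$, such that:
\begin{enumerate}[(i)]
\item $\frac12r(\zeta)\le r(\gamma_\zeta(t))\le2r(\zeta)$ and $|\gamma_\zeta'(t)|\le C_0\,r(\zeta)^{1/m}$ for $|t|\le1$;
\item $r(\gamma_\zeta(t))\ge\kappa\,r(\zeta)$ for $|t|=1$;
\item $\int_Ug(\gamma_\zeta(t))\,dV(\zeta)\le C_0\int_\Om g\,dV$ for $|t|\le1$ and all Borel functions $g\ge0$.
\end{enumerate}
\end{prop}

We first fix a norm and a normal form. For a polynomial $P=\sum b_{jk}t^j\bar t^k$ of degree at most $m$ and for $\rho>0$, put $\|P\|_\rho=\sum|b_{jk}|\rho^{j+k}$. Call $P$ \emph{mixed} if it contains only terms with $j,k\ge1$, so that $P$ is determined by $\Delta P$. Rescaling to $\rho=1$ and using the equivalence of norms in finite dimensions, we have
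\begin{gather}
\|P\|_\rho\approx\sup_{|t|\le\rho}|P(t)|,\qquad \|P(t_1+\cdot)\|_\rho\approx\|P\|_\rho\quad\text{for }|t_1|\le\rho,\label{norm1}\\
\|P\|_\rho\approx\rho^2\|\Delta P\|_\rho\approx\int_{|t|<\rho}|\Delta P|\log\frac\rho{|t|}\,dA\quad\text{for mixed }P,\label{norm2}
\end{gather}
with constants depending only on $m$.

Let $W=\{w:|r(w)|\le\epsilon_1,\ |r_{z_2}(w)|\ge\frac14\}$ and $c_w=2r_{z_2}(w)$. For $w\in W$ there is a unique holomorphic polynomial $q_w(t)=\sum_{j=1}^mq_jt^j$ such that the Taylor polynomial of degree $m$ at $t=0$ of
\[
r(w_1+t,w_2+q_w(t))-r(w)
\]
is mixed. Indeed, the coefficient of $t^j$ is $r_{z_2}(w)q_j$ plus a polynomial in $q_1,\dots,q_{j-1}$ and the derivatives of $r$ at $w$, so the $q_j$ are found in turn. Denote this real Taylor polynomial by $P_w(t)=\sum b_{jk}(w)t^j\bar t^k$. The coefficients of $q_w$ and $P_w$ are smooth in $w$ near the compact set $W$. Taylor's formula gives, uniformly for $w\in W$ and small $t,d\in\C$,
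\begin{equation}\label{taylor}
r(w_1+t,w_2+q_w(t)+d)=r(w)+P_w(t)+\RE(c_wd)+O\bigl(|t|^{m+1}+(|t|+|d|)|d|\bigr).
\end{equation}
By the finite type assumption, $P_w\ne0$ for $w\in W\cap bD$. After shrinking $\epsilon_1$ we therefore have $\|P_w\|_1\approx1$ on $W$, and so
\begin{equation}\label{type}
\rho^m\lesssim\|P_w\|_\rho\lesssim\rho^2,\qquad w\in W,\quad 0<\rho\le1 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Prop::discs}]
Since $|r_{z_1}|^2+|r_{z_2}|^2=\frac14$, one of $|r_{z_1}|$, $|r_{z_2}|$ is at least $\frac13$ at each point of $U$. We construct the discs on $U'=\{\zeta\in U:|r_{z_2}(\zeta)|\ge\frac13\}$; on $U\setminus U'$ one exchanges the two coordinates. Implied constants will not depend on $\epsilon_0$, which is chosen small at the end.

\smallskip\noindent\emph{Definition of the discs and proof of} (i).
Let $\zeta\in U'$ and $\delta=r(\zeta)$. Let $\tau=\tau(\zeta)$ be the largest integer power of $2$ with $\|P_\zeta\|_\tau\le\delta/5$. By maximality and \eqref{type},
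\begin{equation}\label{tau}
\|P_\zeta\|_\tau\approx\delta,\qquad\tau^m\lesssim\delta\lesssim\tau^2 .
\end{equation}
In particular $\tau$ is uniformly small when $\epsilon_0$ is small. Put
\[
F_{\zeta,\tau}(t)=2\sum_{j>k}b_{jk}(\zeta)\tau^{2k}t^{j-k},\qquad\mu=\sum_jb_{jj}(\zeta)\tau^{2j}.
\]
Then $F_{\zeta,\tau}$ is holomorphic, $F_{\zeta,\tau}(0)=0$, and $\|F_{\zeta,\tau}\|_\tau\le\|P_\zeta\|_\tau$. On the circle $|t|=\tau$ we have $P_\zeta-\RE F_{\zeta,\tau}=\mu$, and $\mu$ is the mean of $P_\zeta$ over that circle. Define
\[
\sigma_{\zeta,\tau}(t)=\bigl(\zeta_1+t,\ \zeta_2+q_\zeta(t)-c_\zeta^{-1}F_{\zeta,\tau}(t)\bigr),\qquad\gamma_\zeta(t)=\sigma_{\zeta,\tau}(\tau t).
\]
The coefficients of $\sigma_{\zeta,\tau}$ are bounded, so $|\gamma_\zeta'|\lesssim\tau\lesssim\delta^{1/m}$ on the closed unit disc. By \eqref{taylor} and \eqref{tau},
\begin{equation}\label{height}
r(\sigma_{\zeta,\tau}(t))=\delta+P_\zeta(t)-\RE F_{\zeta,\tau}(t)+O(\tau\delta),\qquad|t|\le2\tau .
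\end{equation}
For $|t|\le\tau$ the right side differs from $\delta$ by at most $\frac25\delta+O(\tau\delta)\le\frac12\delta$. This proves (i).

\smallskip\noindent\emph{Proof of} (ii).
On $|t|=\tau$ the right side of \eqref{height} is $\delta+\mu+O(\tau\delta)$, so it suffices to show that $\mu\gtrsim\delta$. Here we use pseudoconvexity. For $z$ near $bD$, split $v\in\C^2$ into its complex tangential and normal parts at the nearest boundary point. Since the Levi form is nonnegative there,
\[
\sum_{j,k} r_{z_j\bar z_k}(z)v_j\bar v_k\ge-C|r(z)||v|^2-C|v|\Bigl|\sum_j r_{z_j}(z)v_j\Bigr| .
\]
For $u(t)=r(\zeta_1+t,\zeta_2+q_\zeta(t))$ this gives $\Delta u\ge-C(|u|+|\nabla u|)$. The function $u-\delta-P_\zeta$ vanishes to order $m+1$ at $0$ and has uniformly bounded derivatives. So by \eqref{tau}, on $|t|\le\tau$,
\[
|u|\lesssim\delta,\qquad|\nabla u|\lesssim\delta/\tau,\qquad|\Delta u-\Delta P_\zeta|\lesssim\tau^{m-1}\lesssim\delta/\tau .
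\]
Hence $\Delta P_\zeta\ge-C\delta/\tau$, and therefore $\Delta P_\zeta\ge|\Delta P_\zeta|-2C\delta/\tau$, on this disc. Green's formula and \eqref{norm2} now give
\[
\mu=\frac1{2\pi}\int_{|t|<\tau}\Delta P_\zeta\,\log\frac\tau{|t|}\,dA\ge c\|P_\zeta\|_\tau-C\tau\delta\gtrsim\delta .
\]

\smallskip\noindent\emph{Proof of} (iii).
Fix $t_0$ with $|t_0|\le1$. Let $w=\gamma_\zeta(t_0)$, which lies in $W$ because $|w-\zeta|\lesssim\tau$. We claim that
\begin{equation}\label{compare}
\|P_w\|_{\tau(\zeta)}\approx r(w).
\end{equation}
With $t_1=\tau t_0$, write
\[
\sigma_{\zeta,\tau}(t_1+t)=(w_1+t,\ w_2+q_w(t)+d(t)).
\]
Here $d$ is a holomorphic polynomial of degree at most $m$ with bounded coefficients and $d(0)=0$, so $\|d\|_\tau\lesssim\tau$. Evaluate $r$ at this point for $|t|\le\tau$, once by \eqref{taylor} and once by \eqref{height}. This gives an identity of polynomials
\[
r(w)+P_w(t)+\RE(c_wd(t))=\delta+P_\zeta(t_1+t)-\RE F_{\zeta,\tau}(t_1+t)+e(t),
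\]
where $\|e\|_\tau\lesssim\tau\delta+\tau\|d\|_\tau$ by \eqref{norm1}. Comparing the terms $t^j$, $j\ge1$, which are absent from $P_w$, we get $\|d\|_\tau\lesssim\delta+\tau\|d\|_\tau$. Thus $\|d\|_\tau\lesssim\delta$ and $\|e\|_\tau\lesssim\tau\delta$. Taking the Laplacian of the identity, we get
\[
\tau^2\|\Delta P_w-(\Delta P_\zeta)(t_1+\cdot)\|_\tau\lesssim\tau\delta .
\]
By \eqref{norm1}, \eqref{norm2} and \eqref{tau}, this implies $\|P_w\|_\tau\approx\delta$. Since $\delta\approx r(w)$ by (i), the claim follows.

Now regard $\tau$ as a fixed power of $2$ for which the Borel set $U_\tau=\{\zeta\in U':\tau(\zeta)=\tau\}$ is nonempty. The map $\Phi_\tau(\zeta)=\sigma_{\zeta,\tau}(\tau t_0)$ is smooth on $W$, and both $\Phi_\tau-\mathrm{id}$ and its first derivatives are $O(\tau)$. So its Jacobian is at least $\frac12$. It is also injective on $U_\tau$: two points $\zeta,\zeta'\in U_\tau$ with the same image are $O(\tau)$ apart, so the segment joining them lies in $W$, and then $|\zeta-\zeta'|\le C\tau|\zeta-\zeta'|$. Therefore
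\[
\int_{U'}g(\gamma_\zeta(t_0))\,dV(\zeta)=\sum_\tau\int_{U_\tau}g\circ\Phi_\tau\,dV\le2\sum_\tau\int_{\Phi_\tau(U_\tau)}g\,dV .
\]
The sets $\Phi_\tau(U_\tau)$ lie in $\Om$. If $w\in\Phi_\tau(U_\tau)$, then $\|P_w\|_\tau\approx r(w)$ by \eqref{compare}. As $\|P_w\|_{2\rho}\ge4\|P_w\|_\rho$, this can hold for only a bounded number of powers of $2$. So the sets have bounded overlap, and (iii) follows.
\end{proof}

\section{Estimates for the \texorpdfstring{$\db$}{d-bar} homotopy operator}

We first solve $\db$ in top degree without touching $D$, up to an error supported away from $\ov D$.

\begin{prop}\label{Prop::push}
There are a number $a_0>4$ and linear operators $G,R$ such that, for all $a\ge a_0$, $1\le p\le\infty$ and $f\in L^p_a$,
\[
f\,d\bar z_1\wedge d\bar z_2=\db Gf+Rf\quad\text{as distributions on }\C^2 .
\]
Here $Gf$ is a $(0,1)$-form, $Rf$ is a $(0,2)$-form supported in $\{\epsilon_0\le r\le3\}$, and
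\[
\|Gf\|_{L^p_{a+1/m}}+\|Rf\|_{L^1}\lesssim\|f\|_{L^p_a}.
\]
\end{prop}

\begin{proof}
Write $\gamma_\zeta=(\gamma_{\zeta,1},\gamma_{\zeta,2})$. For $f\in L^1(\Om)$ define measures $Tf$, $Q_1f$, $Q_2f$ by
\begin{align*}
\langle Tf,u\rangle&=\frac1{2\pi}\int_0^{2\pi}\!\int_Uf(\zeta)\,u(\gamma_\zeta(e^{i\theta}))\,dV(\zeta)\,d\theta,\\
\langle Q_jf,u\rangle&=\frac1\pi\int_{|t|<1}\int_Uf(\zeta)\,u(\gamma_\zeta(t))\,\ov{\gamma_{\zeta,j}'(t)}\,dV(\zeta)\,\frac{dA(t)}t .
\end{align*}
By Proposition~\ref{Prop::discs}\,(i) and (iii), they are carried by $\Om$ and absolutely continuous, so they are functions in $L^1(\Om)$. For $u\in C_c^\infty(\C^2)$, the Cauchy--Pompeiu formula for $u\circ\gamma_\zeta$ reads
\[
u(\zeta)=\frac1{2\pi}\int_0^{2\pi}u(\gamma_\zeta(e^{i\theta}))\,d\theta-\frac1\pi\sum_{j=1}^2\int_{|t|<1}u_{\bar z_j}(\gamma_\zeta(t))\,\ov{\gamma_{\zeta,j}'(t)}\,\frac{dA(t)}t .
\]
Multiplying by $f(\zeta)$ and integrating over $U$, we obtain
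\begin{equation}\label{step}
\mathbf 1_Uf=Tf+\pa_{\bar z_1}Q_1f+\pa_{\bar z_2}Q_2f .
\end{equation}

Let $a\ge0$ and let $u$ be a bounded Borel function. Parts (ii) and (i) of Proposition~\ref{Prop::discs} give, respectively,
\begin{align*}
|f(\zeta)\,u(\gamma_\zeta(t))|&\le\kappa^{-a}\,|r^{-a}f|(\zeta)\,|r^au|(\gamma_\zeta(t)),&&|t|=1,\\
|f(\zeta)\,u(\gamma_\zeta(t))\,\gamma_\zeta'(t)|&\le C_02^{a+\frac1m}\,|r^{-a}f|(\zeta)\,|r^{a+\frac1m}u|(\gamma_\zeta(t)),&&|t|\le1 .
\end{align*}
By part (iii), composition with $\zeta\mapsto\gamma_\zeta(t)$ maps $L^{p'}(\Om)$ to $L^{p'}(U)$ with norm at most $C_0$, where $p'$ is the conjugate exponent. Apply H\"older's inequality in $\zeta$ and integrate in $t$, noting that $1/|t|$ is integrable on the disc. By duality,
\[
\|Tf\|_{L^p_a}\le C_0\kappa^{-a}\|f\|_{L^p_a},\qquad\|Q_jf\|_{L^p_{a+1/m}}\le C_a\|f\|_{L^p_a}.
\]

Choose $a_0>4$ with $C_0\kappa^{-a_0}\le\frac12$. For $a\ge a_0$ the series $g=\sum_{n\ge0}T^nf$ converges in $L^p_a$, and $\|g\|_{L^p_a}\le2\|f\|_{L^p_a}$. Since $Tg=g-f$, formula \eqref{step} applied to $g$ becomes
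\[
f=\pa_{\bar z_1}Q_1g+\pa_{\bar z_2}Q_2g+\mathbf 1_{\Om\setminus U}\,g .
\]
Take $Gf=Q_1g\,d\bar z_2-Q_2g\,d\bar z_1$ and $Rf=\mathbf 1_{\Om\setminus U}\,g\,d\bar z_1\wedge d\bar z_2$. These formulas do not involve $a$ or $p$.
\end{proof}

Next we recall the Bochner--Martinelli operator. Let $\vartheta$ be the formal adjoint of $\db$ on $\C^2$, normalized so that $\db\vartheta+\vartheta\db=-\frac14\Delta$. The function $\pi^{-2}|z|^{-2}$ is a fundamental solution of $-\frac14\Delta$. For a $(0,1)$- or $(0,2)$-form $\omega$ whose coefficients are compactly supported distributions, set $\Bc\omega=\vartheta(\pi^{-2}|z|^{-2}*\omega)$. Then
\begin{equation}\label{BM}
\omega=\db\Bc\omega+\Bc\db\omega .
\end{equation}
The operator $\Bc$ commutes with $\pa^\alpha$. Its convolution kernels are first derivatives of $|z|^{-2}$, so they are homogeneous of degree $-3$ and harmonic away from $0$. By (F2),
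\begin{equation}\label{BMest}
\|\Bc\omega\|_{X^{s+1}(D)}\lesssim\|\omega\|_{X^s}\qquad\text{if }\supp\omega\subset\{r\le5\}.
\end{equation}
For forms supported outside $D$, decay can take the place of smoothness in this estimate.

\begin{lemma}\label{Lem::potential}
Let $a>0$ and $1<p\le\infty$. If the form $g$ has coefficients in $L^p_a$, then $\|\Bc g\|_{X^{a+1}(D)}\lesssim\|g\|_{L^p_a}$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\{|x|<\frac12\})$ be radial with integral $1$, and put
\[
\tilde g(x)=\int_\Om\psi\Bigl(\frac{x-y}{r(y)}\Bigr)g(y)\,\frac{dV(y)}{r(y)^4}.
\]
This form vanishes on $\ov D$ and is supported in $\{r\le5\}$. For $z\in D$, the kernels of $\Bc$ evaluated at $z-x$ are harmonic in $x$ on the ball $|x-y|<r(y)$. So the mean value property gives $\Bc\tilde g=\Bc g$ on $D$. By \eqref{BMest} it remains to prove $\|\tilde g\|_{X^a}\lesssim\|g\|_{L^p_a}$.

The $x$-derivatives of order $j$ of the kernel defining $\tilde g$ are at most $C_j\,r(y)^{-j}\,\chi(x,y)$, where $\chi(x,y)=r(y)^{-4}\mathbf 1_{\{|x-y|<r(y)/2\}}$. Since $r(x)\approx r(y)$ wherever $\chi\ne0$, the integrals of $\chi$ in each variable are bounded. If $p<\infty$, Schur's test gives $\|\tilde g\|_{W^{l,p}}\lesssim\|g\|_{L^p_l}$ for every integer $l\ge0$, and (F4) finishes the proof.

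If $p=\infty$ and $\|g\|_{L^\infty_a}=1$, the same kernel bound gives $|\nabla^j\tilde g|\lesssim r^{a-j}$ outside $\ov D$. Fix an integer $M>a$. When $r(x)\le2M|h|$, every term of $\Delta_h^M\tilde g(x)$ is $O(|h|^a)$. Otherwise $r\ge M|h|$ on the segment from $x$ to $x+Mh$, and $|\Delta_h^M\tilde g(x)|\lesssim|h|^M|h|^{a-M}=|h|^a$. Now use (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::main}]
Define $\Hc_2=\Bc\Ec$, followed by restriction to $D$. It gains one derivative on every $X^s(D)$, by (F1) and \eqref{BMest}. Fix an integer $k\ge a_0+N+1$.

\smallskip\noindent\emph{Step 1: the formula up to a smoothing operator.}
Let $\var\in X^s_{(0,1)}(D)$ with $s>-N$, and put $a=s-1+k>a_0$. Write
\[
\db\Ec\var-\Ec\db\var=f\,d\bar z_1\wedge d\bar z_2 .
\]
Then $f$ vanishes on $D$, is supported in $\{r\le1\}$, and satisfies $\|f\|_{X^{s-1}}\lesssim\|\var\|_{X^s(D)}$. Let $f_\alpha=A_\alpha f$. By Lemmas~\ref{Lem::anti} and~\ref{Lem::Hardy}, these functions are supported in $\{0\le r\le2\}$, and
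\[
f=\sum_{|\alpha|\le k}\pa^\alpha f_\alpha,\qquad\|f_\alpha\|_{L^p_a}\lesssim\|f_\alpha\|_{X^a}\lesssim\|\var\|_{X^s(D)}.
\]
Define
\[
\omega=\Ec\var-\sum_{|\alpha|\le k}\pa^\alpha Gf_\alpha,\qquad\beta=\sum_{|\alpha|\le k}\pa^\alpha Rf_\alpha .
\]
By Proposition~\ref{Prop::push}, $\omega=\var$ on $D$ and $\db\omega=\Ec\db\var+\beta$ on $\C^2$. With $\Hc\var=(\Bc\omega)|_D$ and $\Kc\var=(\Bc\beta)|_D$, formula \eqref{BM} gives
\begin{equation}\label{almost}
\var=\db\Hc\var+\Hc_2\db\var+\Kc\var\quad\text{on }D .
\end{equation}
The linear operators $\Hc$ and $\Kc$ do not depend on $s$ or $p$.

By Lemma~\ref{Lem::potential} and Proposition~\ref{Prop::push},
\[
\|\Bc\,\pa^\alpha Gf_\alpha\|_{X^{s+1/m}(D)}\lesssim\|\Bc Gf_\alpha\|_{X^{a+1+1/m}(D)}\lesssim\|Gf_\alpha\|_{L^p_{a+1/m}}\lesssim\|\var\|_{X^s(D)}.
\]
The term $\Bc\Ec\var$ gains a full derivative. So $\Hc$ is bounded from $X^s_{(0,1)}(D)$ to $X^{s+1/m}(D)$. The forms $Rf_\alpha$ are bounded in $L^1$ by $C\|\var\|_{X^s(D)}$ and are supported at distance at least $\epsilon_0$ from $D$. Hence $\Kc$ maps $X^s_{(0,1)}(D)$ continuously into $C^\infty_{(0,1)}(\ov D)$. Since $\beta$ has top degree, \eqref{BM} gives $\db\Kc\var=\beta|_D=0$.

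\smallskip\noindent\emph{Step 2: removal of $\Kc$.}
Let $Z$ be the Hilbert space of $\db$-closed $(0,1)$-forms in $L^2(D)$. Step 1 with $s=0$, $p=2$ shows that $\Kc$ is compact on $Z$ and that $\db\Hc=I-\Kc$ there. By H\"ormander's theorem \cite{Hor65}, every element of $Z$ is $\db v$ for some $v\in L^2(D)$. By Friedrichs' lemma \cite[Lemma 4.3.2]{CS01}, there are $v_n\in C^\infty(\ov D)$ with $\db v_n\to\db v$ in $L^2(D)$. Thus $\db C^\infty(\ov D)$ is dense in $Z$.

As $\Kc$ is compact, there is a finite-dimensional subspace $Y\subset\db C^\infty(\ov D)$ whose orthogonal projection $\Pi$ makes $\Kc'=(I-\Pi)\Kc$ have norm less than $1$ on $Z$. Choose a linear map $J:Y\to C^\infty(\ov D)$ with $\db J=I$. Then $\db(\Hc+J\Pi\Kc)=I-\Kc'$ on $Z$, so
\[
S=(\Hc+J\Pi\Kc)(I-\Kc')^{-1}
\]
satisfies $\db S=I$ on $Z$. The operators $\Kc'$ and $J\Pi\Kc$ map $Z$ continuously to smooth forms and functions on $\ov D$. Moreover $(I-\Kc')^{-1}=I+\Kc'(I-\Kc')^{-1}$, and $\Hc$ is continuous on $C^\infty(\ov D)=\bigcap_s\La^s(D)$ by Step 1. Hence $S$ maps $Z\cap C^\infty_{(0,1)}(\ov D)$ continuously into $C^\infty(\ov D)$.

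Finally set $\Hc_1=\Hc+S\Kc$. The operator $S\Kc$ maps each $X^s_{(0,1)}(D)$, $s>-N$, continuously into $C^\infty(\ov D)$, so $\Hc_1$ has the bounds (i) and (ii). Since $\db S\Kc\var=\Kc\var$, formula \eqref{almost} is (iii).
\end{proof}

\end{document}
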